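\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\poly}{poly}

\title{Explicit Almost-Optimal $\eps$-Balanced Codes\\ via Signed Turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ta-Shma's theorem that there are explicit $\eps$-balanced binary linear codes of rate $\Omega(\eps^{2+o(1)})$. The original proof uses the wide replacement product. The recent proof of Hsieh, Mohanty, and Zhang uses a schedule of many jointly pseudorandom expanders.

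Our code is indexed by all walks of a given length in a single expander. The message assigns a bit to every \emph{turn}, meaning a pair of consecutive edges, and each walk adds up the bits of its turns. The analysis consists of Parseval's identity at most vertices, the eigenvalue bound at the remaining ones, and a one-line recursion. The $o(1)$ term has the same order as Ta-Shma's.
\end{abstract}

\section{Introduction}

How large can the rate of an explicit binary code be when its relative distance is close to $\frac12$? A linear code is \emph{$\eps$-balanced} if all its nonzero codewords have relative weight in $[\frac{1-\eps}{2},\frac{1+\eps}{2}]$. Random linear codes achieve this at the Gilbert--Varshamov rate $\Omega(\eps^2)$, and no family of such codes has rate above $O(\eps^2\log\frac1\eps)$ \cite{MRRW77}. Explicit constructions are needed in pseudorandomness, where the same objects are known as small-bias sets \cite{NN93,AGHP92}.

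Early constructions reached rate $\poly(\eps)$ \cite{NN93,ABNNR92}. Rozenman and Wigderson proposed summing the bits of a base codeword along expander walks, which gives rate about $\eps^4$ (see \cite{Bog12}). Ta-Shma \cite{TaS17} reached $\eps^{2+o(1)}$ by keeping only the walks generated by a wide replacement product of two expanders. Richelson and Roy \cite{RR22} recast his analysis in terms of the expander mixing lemma, and Cohen and Cohen \cite{CC25} reduced the $o(1)$ term. Hsieh, Mohanty, and Zhang \cite{HMZ26} gave a different proof, in which the expander changes from step to step. Their graphs come from the near-$X$-Ramanujan construction of O'Donnell and Wu \cite{OW20}, and their schedule runs through all short sequences of these graphs.

We show that ordinary walks on one graph are enough, provided the bits are placed on turns instead of vertices.

\begin{theorem}\label{thm:main}
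Given $k\ge1$ and $\eps\in(0,\frac14]$, one can compute, in deterministic time $\poly(k/\eps)$, a generator matrix of an $\eps$-balanced binary linear code of dimension $k$ and rate $\Omega(\eps^{2+\alpha})$, where
\[
\alpha=O\left(\Big(\frac{\log\log(1/\eps)}{\log(1/\eps)}\Big)^{1/3}\right)=o(1).
\]
\end{theorem}

We cite only two results: a base code of rate $\poly(\eps)$, and Ramanujan graphs. These are the same two ingredients as in the $\eps^4$ construction. There is no graph product, no schedule, and no compatibility condition between different expanders.

\begin{remark}
Our $\alpha$ is of the same order as in \cite{TaS17}. It is smaller than the $O(1/\sqrt{\log\log(1/\eps)})$ of \cite{HMZ26} and larger than the term in \cite{CC25}. We do not address decoding.
\end{remark}

\subsection{Overview}

Each step of a walk on a $q$-regular graph multiplies the block length by $q$. To reach rate about $\eps^2$, nearly every step must therefore multiply the bias by about $q^{-1/2}$. A Ramanujan graph contracts mean-zero functions by roughly this factor, but it fixes the constant functions. Signs on the vertices can move mass back to the constants at every second step, and this is why the Rozenman--Wigderson analysis stops at $\eps^4$.

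\paragraph{Signed turns.}
Label the edges by elements of $\F_q$, where $q=2^m$. The message gives each vertex $v$ a low-degree polynomial $p_v$ with no constant term. A walk that enters $v$ by an edge labelled $y$ and leaves by an edge labelled $z$ picks up the sign
\[
(-1)^{p_v(y)^\top z}.
\]
There are two kinds of vertices.
\begin{itemize}
\item If $p_v\neq0$, the $q\times q$ matrix of signs at $v$ consists of rows of a Hadamard matrix, each repeated only a few times. A step through $v$ then contracts \emph{every} function by about $q^{-1/2}$. No expansion is needed here.
\item If $p_v=0$, the signs at $v$ are useless, but the base code makes such vertices rare. After $j$ steps on the expander, only about a $q^{-(j-1)/2}$ fraction of the norm of a function can lie on a very small set. No signs are needed here.
\end{itemize}
Both estimates use the same random edge labels, so we pay for each step only once. Together they show that $s$ steps contract by about $q^{-(s-1)/2}$. Making the zero polynomials rare enough costs a single factor $q^{O(s)}$ in the block length, which is negligible for long walks.

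\paragraph{Borrowed ideas.}
Summing along expander walks is due to Rozenman and Wigderson. Analyzing a block of $s$ steps, and giving up $O(1)$ of them, comes from Ben-Aroya and Ta-Shma \cite{BT11,TaS17} and is also the plan of \cite{HMZ26}. These are the closest earlier works. The bit $p(y)^\top z$ is the Reed--Solomon--Hadamard encoding used in \cite{AGHP92}, and our estimate for it is the usual proof of Lindsey's lemma (see \cite{CG88}). Placing a small code at each vertex of a graph goes back to Tanner \cite{Tan81}. Blanc and Doron \cite{BD22} also go beyond ordinary vertex walks, by walking on hypergraphs, but their construction is randomized or conditional. What we add is the use of these local codes on turns, together with the two-case analysis above.

\subsection{Organization}
Section~\ref{sec:codes} gives the construction and proves Theorem~\ref{thm:main}. Section~\ref{sec:ingredients} states the two cited results and makes the small adjustments needed to put them in the form we use.

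\section{Almost-Optimal $\eps$-Balanced Codes}\label{sec:codes}

\subsection{Ingredients and Notation}

Logarithms are in base $2$. For real functions on a finite set we use $\langle f,g\rangle=\E[fg]$ and $\norm{f}^2=\E[f^2]$, with the uniform distribution. The constant function $1$ is written $\one$. For $q=2^m$ we identify $\F_q$ with $\F_2^m$ by fixing a basis, and $y^\top z\in\F_2$ is the dot product.

\begin{definition}[Bias]
The \emph{bias} of $c\in\F_2^n$ is $\bias(c)=|\E_{i\in[n]}(-1)^{c_i}|$. A linear map $\calC:\F_2^k\to\F_2^n$ is \emph{$\eps$-balanced} if $\bias(\calC(x))\le\eps$ for every $x\ne0$. For $\eps<1$ such a map is injective, and its image is an $\eps$-balanced code of rate $k/n$.
\end{definition}

The next two lemmas are standard. They are derived in Section~\ref{sec:ingredients}.

\paragraph{Base code.}
We need a code with $t$-bit symbols whose nonzero codewords have very few zero symbols.

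\begin{lemma}\label{lem:base}
For all $k,t\ge1$ there is an $N\le 2^{O(t)}k$ with the following property. For any set $V$ with $|V|\ge N$, one can compute in time $\poly(|V|,k,2^t)$ matrices $R_v\in\F_2^{t\times k}$, $v\in V$, such that
\[
\Pr_{v\in V}[R_vx=0]\le 4\cdot2^{-t}\qquad\text{for every nonzero }x\in\F_2^k .
\]
\end{lemma}

\paragraph{Expander.}
We describe a $q$-regular directed graph by $q$ permutations of its vertices. The edge labelled $z$ leads from $v$ to $\pi_z v$.

\begin{lemma}\label{lem:graph}
Given $q=2^m$ and $N\ge1$, one can compute in time $\poly(q,N)$ a set $V$ with $N\le|V|\le2q^6N$ and permutations $(\pi_z)_{z\in\F_q}$ of $V$ such that the operator
\[
(Ah)(v)=\E_{z\in\F_q}h(\pi_zv)
\]
satisfies $\norm{Ah}\le\frac{3}{\sqrt q}\norm{h}$ for all $h\perp\one$.
\end{lemma}

Since the $\pi_z$ are permutations, $A$ fixes $\one$ and preserves $\one^\perp$.

\subsection{The Construction}

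Let $m,s,r$ be positive integers, and set
\[
q=2^m,\qquad t=ms,\qquad \ell=rs,\qquad \lambda=\sqrt{t/q}.
\]
We require $9\le t\le q$, so that $3/\sqrt q\le\lambda\le1$. Take $N$ from Lemma~\ref{lem:base}, then $V$ and $(\pi_z)$ from Lemma~\ref{lem:graph}, and then the matrices $R_v$ for this $V$. A message $x\in\F_2^k$ assigns to each vertex $v$ the polynomial
\[
p_v(Y)=\sum_{j=1}^{t}(R_vx)_j\,Y^j ,
\]
which we evaluate on $\F_q$.

\begin{definition}[The code]
The coordinates are the tuples $w=(v_0,y_0,y_1,\dots,y_\ell)\in V\times\F_q^{\ell+1}$. Such a tuple describes the walk that enters $v_0$ by the edge labelled $y_0$ and then visits $v_i=\pi_{y_i}v_{i-1}$ for $i=1,\dots,\ell$. We set
\[
\calC(x)_w=\sum_{i=0}^{\ell-1}p_{v_i}(y_i)^\top y_{i+1}\ \in\F_2 .
\]
\end{definition}

The walk does not depend on $x$, and each $p_v(y)$ is $\F_2$-linear in $x$. Hence $\calC$ is linear. Its block length is $n=|V|\,q^{\ell+1}$.

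\subsection{Analyzing the Construction}

Fix $x\ne0$. Define an operator $M$ on functions $g:V\times\F_q\to\R$ by
\[
(Mg)(v,y)=\E_{z\in\F_q}\Big[(-1)^{p_v(y)^\top z}\,g(\pi_zv,z)\Big].
\]
Applying this definition $\ell$ times gives $(M^\ell\one)(v_0,y_0)=\E_{y_1,\dots,y_\ell}(-1)^{\calC(x)_w}$. Therefore
\begin{equation}\label{eq:bias}
\bias(\calC(x))=|\langle\one,M^\ell\one\rangle|\le\opnorm{M^s}^{\,r}.
\end{equation}
The theorem reduces to the following bound.

\begin{lemma}\label{lem:key}
For every $x\neq0$, we have $\opnorm{M^s}\le(2s+1)\lambda^{s-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log(1/\eps)$. We may assume that $L$ exceeds a large absolute constant, since decreasing $\eps$ to a fixed constant affects only the implied constants. Choose
\[
s=\big\lceil(L/\log L)^{1/3}\big\rceil,\qquad m=\lceil s\log L\rceil,\qquad r=\left\lceil\frac{2L}{t(1-4/s)}\right\rceil .
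\]
Then $s\ge8$ and $t=O(s^2\log L)=O(L/s)$. Moreover,
\[
9\le 2s+1\le t\le L\le2^{m/s}\le q .
\]
In particular, $\log(2s+1)\le m$ and $\log\lambda\le-\frac12(m-\frac ms)$. Lemma~\ref{lem:key} now gives
\[
\opnorm{M^s}\le 2^{\,m-\frac{s-1}{2}(m-\frac ms)}\le2^{\,2m-t/2}=2^{-\frac t2(1-4/s)} .
\]
By \eqref{eq:bias} and the choice of $r$, the bias is at most $2^{-L}=\eps$.

For the rate, note that $q^\ell=2^{tr}$ and $tr\le2L(1+8/s)+t$. Also $q|V|\le 2q^7N\le2^{O(t)}k$. Hence
\[
n\le k\cdot2^{2L+O(L/s)}=k\cdot\eps^{-2-O(1/s)},
\]
and $1/s\le(\log L/L)^{1/3}$. Both ingredients, and all $kn$ entries of the generator matrix, are computed in time $\poly(k/\eps)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $B=\{v\in V:p_v=0\}$, and let $\Pi$ be multiplication by the indicator of $B\times\F_q$. By Lemma~\ref{lem:base}, the density $\beta$ of $B$ satisfies
\begin{equation}\label{eq:beta}
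\beta\le4q^{-s}\le\lambda^{2s}.
\end{equation}
We prove one estimate off $B$ and one on $B$.

\begin{lemma}\label{lem:off}
$\opnorm{(I-\Pi)M}\le\lambda$.
\end{lemma}

\begin{lemma}\label{lem:on}
$\opnorm{\Pi M^j}\le2\lambda^{j-1}$ for $1\le j\le s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $M^j=(I-\Pi)M\cdot M^{j-1}+\Pi M^j$, the two lemmas give
\[
\opnorm{M^j}\le\lambda\opnorm{M^{j-1}}+2\lambda^{j-1}\qquad(1\le j\le s).
\]
So the ratio $\opnorm{M^j}/\lambda^{j-1}$ grows by at most $2$ at each step. At $j=0$ it equals $\lambda\le1$.
\end{proof}

In both remaining proofs, given $g:V\times\F_q\to\R$, we write $g_v(z)=g(\pi_zv,z)$. The map $(v,z)\mapsto(\pi_zv,z)$ is a bijection, so
\begin{equation}\label{eq:slices}
\E_{v\in V}\norm{g_v}^2=\norm{g}^2 .
\end{equation}

\subsubsection*{Proof of Lemma~\ref{lem:off}: The signs cancel off $B$}

\begin{proof}
In terms of the Fourier coefficients $\widehat{g_v}(\xi)=\E_z(-1)^{\xi^\top z}g_v(z)$, the definition of $M$ reads $(Mg)(v,y)=\widehat{g_v}(p_v(y))$. Let $v\notin B$. Then $p_v$ is a nonconstant polynomial of degree at most $t$, so it takes each value $\xi\in\F_q$ at most $t$ times. By Parseval's identity,
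\[
\E_{y\in\F_q}(Mg)(v,y)^2\le\frac tq\sum_{\xi\in\F_q}\widehat{g_v}(\xi)^2=\lambda^2\norm{g_v}^2 .
\]
Summing over $v\notin B$ and using \eqref{eq:slices} gives $\norm{(I-\Pi)Mg}^2\le\lambda^2\norm{g}^2$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:on}: Little mass lies on $B$}

\begin{proof}
Put $h(v)=\E_z|g_v(z)|$. By Cauchy--Schwarz and \eqref{eq:slices}, $\norm h\le\norm g$. Discarding the signs gives
\[
|(M^jg)(v,y)|\le(A^{j-1}h)(v)\qquad\text{for all }v,y .
\]
Indeed, for $j=1$ this is the triangle inequality. If it holds for $j$, then $|(M^{j+1}g)(v,y)|\le\E_z(A^{j-1}h)(\pi_zv)=(A^jh)(v)$.

Write $h=\mu\one+h_\perp$ with $h_\perp\perp\one$, so that $A^{j-1}h=\mu\one+A^{j-1}h_\perp$. Restricting to $B$ and using Lemma~\ref{lem:graph},
\[
\norm{\Pi M^jg}\le|\mu|\sqrt\beta+\lambda^{j-1}\norm{h_\perp}\le\big(\sqrt\beta+\lambda^{j-1}\big)\norm g .
\]
Finally, $\sqrt\beta\le\lambda^s\le\lambda^{j-1}$ by \eqref{eq:beta}.
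\end{proof}

\section{The Base Code and the Expander}\label{sec:ingredients}

\subsection{The Base Code}

\begin{theorem}[\cite{NN93}; see also \cite{ABNNR92}]\label{thm:NN}
There is an absolute constant $c$ such that, given $K\ge1$ and $\delta\in(0,\frac12]$, one can compute in time $\poly(K/\delta)$ a $\delta$-balanced linear map $\F_2^K\to\F_2^N$ with $N\le K/\delta^{c}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Apply Theorem~\ref{thm:NN} with $K=tk$ and $\delta=2^{-t}$, so that $N\le2^{O(t)}k$. View its messages as $t\times k$ matrices. The $i$th output bit is then the entrywise dot product of the message with some $S_i\in\F_2^{t\times k}$. On the message $ux^\top$ this bit is $u^\top S_ix$. For $x\neq0$, the matrix $ux^\top$ is nonzero unless $u=0$, so
\[
\Pr_{i\in[N]}[S_ix=0]=\E_{u\in\F_2^t}\ \E_{i\in[N]}(-1)^{u^\top S_ix}\le2^{-t}+\delta=2\cdot2^{-t}.
\]
Define $(R_v)_{v\in V}$ by cycling through $S_1,\dots,S_N$. Each index is used at most $\lceil|V|/N\rceil\le2|V|/N$ times, so this probability at most doubles.
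\end{proof}

\subsection{The Expander}

\begin{theorem}[{\cite[Theorem 5.13]{Mor94}}]\label{thm:Mor}
Let $q$ be a power of $2$ and let $e\ge2$ be even. There is a $(q+1)$-regular Cayley graph of $\mathrm{PSL}_2(\F_{q^e})$, on $q^{3e}-q^e$ vertices, whose adjacency matrix has operator norm at most $2\sqrt q$ on $\one^\perp$. Its generators are given by explicit formulas, and it can be constructed in time $\poly(q^e)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Take the least even $e\ge2$ with $q^{3e}-q^e\ge N$, and let $V$ be the vertex set of this graph. If $e=2$, then $|V|\le q^6$. Otherwise $N>\frac12q^{3(e-2)}$. In both cases $|V|\le2q^6N$.

Each of the $q+1$ generators permutes $V$. Discard one, and index the others by $\F_q$. A permutation matrix has norm $1$, so the norm of $A$ on $\one^\perp$ is at most $(2\sqrt q+1)/q\le3/\sqrt q$.
\end{proof}

\begin{remark}
We use nothing about this graph beyond its size and its eigenvalue bound. For any $q$ permutations, the proof of Lemma~\ref{lem:key} applies unchanged with any $\lambda\in[\sqrt{t/q},1]$ that bounds the norm of $A$ on $\one^\perp$.
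\end{remark}

\end{document}
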